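\documentclass[12pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\begin{document}

\title[Rigid $R$-matrices by convolution]{Rigid $R$-matrices from braided Hopf
algebras with automorphisms: a proof by convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Key words and phrases:} Knots, $R$-matrices, Yang--Baxter equation,
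braided Hopf algebras, Yetter--Drinfel'd modules, convolution, Nichols algebras.}

\begin{abstract}
Garoufalidis and Kashaev showed that a braided Hopf algebra with an automorphism is a
generalized Yetter--Drinfel'd module over itself, and that every such module carries an
$R$-matrix, which is rigid whenever the module has a dual. We give a short
self-contained proof, valid in any braided monoidal category. The coaction is the
solution of a single equation in a convolution monoid, and the Yetter--Drinfel'd axioms
follow from that equation by cancelling an invertible factor. Convolution also inverts
the $R$-matrix and its partial transposes, with no use of the Yetter--Drinfel'd
condition.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}
\label{sec.intro}

Since the work of Jones and Turaev~\cite{Jones,Turaev}, a standard way to produce a knot
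polynomial has been to find an automorphism $\rho$ of a tensor square $Y\ot Y$ that
solves the Yang--Baxter equation
\begin{equation}
\label{YB}
\rho_1\rho_2\rho_1=\rho_2\rho_1\rho_2,\qquad
\rho_1=\rho\ot\id_Y,\quad \rho_2=\id_Y\ot\rho \,.
\end{equation}
No further structure is needed when $\rho$ is rigid, that is, when the partial transposes
of $\rho$ and $\rho^{-1}$ are invertible; see~\cite{RT,Ka}.

Many solutions come from Hopf algebras, through Drinfel'd's double~\cite{Drinfeld} and
Yetter's crossed modules~\cite{Yetter}. Woronowicz~\cite{Wo} found solutions on the Hopf
algebra itself, built from its adjoint action and coaction. The adjoint coaction was
carried over to braided categories by Majid~\cite[App.~A]{Majid:linear}, and crossed
modules by Bespalov~\cite{Be}. In that setting one cannot compute with elements, and the
proofs are usually given by string diagrams.

Garoufalidis and Kashaev~\cite{GK} brought an automorphism $\phi$ of the braided Hopf
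algebra $H$ into the construction. Their main result has two parts: $H$ is a
$\phi$-twisted Yetter--Drinfel'd module over itself, and each such module has an
$R$-matrix, which is rigid if the module has a dual. For Nichols algebras this yields the
colored Jones and the ADO polynomials, as well as new ones; see
also~\cite{KM,GHKST,GL}. The longest part of their proof consists of two chains of
diagrams, sixteen equalities in all, in which iterated products, coproducts and antipodes
are moved past one another.

In this paper we prove both parts in their original generality, and we replace those
chains by cancellation in a monoid. The idea is visible when $H$ is a group. The coaction
is then $g\mapsto(d(g),g)$ where $d(g)\phi(g)=g$, and the Yetter--Drinfel'd condition is
\[
d(gh)\,\phi(g)=g\,d(h) \,.
\]
It holds because multiplication on the right by $\phi(h)$ turns both sides into $gh$. For
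a braided Hopf algebra the same argument works with the convolution product $*$ in place
of the group law. Schematically, the proof runs as follows:
\begin{equation}
\label{steps}
\begin{gathered}
\bigl\{\delta*(\phi\ot\eta)=\Delta\bigr\}
\longrightarrow
\bigl\{\text{Yetter--Drinfel'd axioms}\bigr\}
\longrightarrow
\bigl\{\text{Yang--Baxter equation}\bigr\},
\\
\bigl\{S*\id=\eta\epsilon=\id*S\bigr\}
\longrightarrow
\bigl\{\text{invertibility and rigidity}\bigr\}.
\end{gathered}
\end{equation}

Sections~\ref{sec.RT} and~\ref{sec.statements} contain the definitions and the
statements. The three arrows of~\eqref{steps} are established in
Sections~\ref{sub.thm1}, \ref{sub.YB} and~\ref{sub.rigid}. In Section~\ref{sec.nichols}
we test the first equation of~\eqref{steps} against computed examples. References to
numbered items of~\cite{GK} are to the arXiv version dated 22 April 2024.

Some comments on the proof and on its sources are in order.

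\noindent 1.
In the first arrow, the antipode serves only to show that certain factors can be
cancelled. It is never moved through a product or a coproduct, and the bialgebra axiom is
never iterated. The braiding stays inside the product and the coproduct of the tensor
powers of $H$.

\noindent 2.
Cancellation in a convolution monoid is the classical way of proving that an antipode
reverses products~\cite[Ch.~IV]{Sweedler}. For $\phi=\id$, the dual of the first equation
in~\eqref{steps} appears in~\cite[Sec.~2]{Be} as the definition of an adjoint action over
a bialgebra. Our contribution is to derive the twisted Yetter--Drinfel'd axioms from this
equation by cancellation alone.

\noindent 3.
For the second arrow we claim no new idea. It is the classical argument going back
to~\cite{Drinfeld,Yetter}, and in substance it is also the one drawn in~\cite{GK}. We
write it out in formulas.

\noindent 4.
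Invertibility and rigidity are asserted, without a written proof, in the cited version
of~\cite{GK}. The usual way to obtain rigidity is to make the dual object a
Yetter--Drinfel'd module. We avoid this: the third arrow holds for any action and any
coaction, compatible or not. It uses only the standard ways of changing sides and passing
to duals~\cite{Majid:survey}, \cite[Sec.~2]{Be}.

\noindent 5.
One can also approach these results through general theory. Modules twisted by
automorphisms of an ordinary Hopf algebra were studied by Panaite--Staic~\cite{PS}. For
$\phi=\id$, Brugui\`eres--Lack--Virelizier~\cite[Cor.~6.7]{BLV} place $H$ in the center
of its module category by means of Hopf adjunctions. Finally, $\phi$ can be absorbed into
the braiding: give $H$ degree $0$ and $Y$ degree $1$, and let a strand of degree $n$
apply $\phi^n$ to whatever it passes over. Then Bespalov's braided category of crossed
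modules~\cite{Be} becomes available. The proof below needs neither centers, nor
adjunctions, nor tensor products of Yetter--Drinfel'd modules.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{From rigid $R$-matrices to knot invariants}
\label{sec.RT}

In this section we fix our notation and recall why rigid $R$-matrices are wanted.
Monoidal categories are strict, with unit object $\I$. Composition is written as
juxtaposition and is performed before any other operation. Inside a tensor product of
morphisms, the name of an object stands for its identity.

An object $Y$ is \emph{rigid} if there are an object $Y^*$ and morphisms
$\ev\colon Y^*\ot Y\to\I$ and $\coev\colon\I\to Y\ot Y^*$ such that
$(Y\ot\ev)(\coev\ot Y)$ and $(\ev\ot Y^*)(Y^*\ot\coev)$ are identities. For all objects
$A$ and $B$ we then have a bijection
\begin{equation}
\label{adj}
\Hom(A,B\ot Y^*)\to\Hom(A\ot Y,B),\qquad g\mapsto(B\ot\ev)(g\ot Y) \,.
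\end{equation}
The \emph{partial transpose} of $f\in\End(Y\ot Y)$ is
\begin{equation}
\label{tilde}
\tilde f=(\ev\ot Y\ot Y^*)(Y^*\ot f\ot Y^*)(Y^*\ot Y\ot\coev) \,.
\end{equation}
By~\eqref{adj}, it is the only morphism $Y^*\ot Y\to Y\ot Y^*$ with
\begin{equation}
\label{tilde2}
(Y\ot\ev)(\tilde f\ot Y)=(\ev\ot Y)(Y^*\ot f) \,.
\end{equation}
An \emph{$R$-matrix} over $Y$ is an automorphism $\rho$ of $Y\ot Y$ that
satisfies~\eqref{YB}. It is \emph{rigid} if $\tilde\rho$ and $\widetilde{\rho^{-1}}$ are
invertible.

A long knot diagram is \emph{normal} if none of its local extrema is oriented from left
to right. The Reshetikhin--Turaev rules, listed in~\cite[Sec.~2]{Ka}, turn such a diagram
into an endomorphism of $Y$. Caps and cups go to $\ev$ and $\coev$, and crossings go to
$\rho^{\pm1}$, to their transposes and partial transposes, or to the inverses of the
latter.

\begin{theorem}[{\cite{RT}, \cite[Thm.~1]{Ka}}]
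\label{thm.RT}
Let $\rho$ be a rigid $R$-matrix over a rigid object $Y$ of a monoidal category. Every
oriented knot $K$ has a normal long diagram of writhe zero, and the resulting element
$J_\rho(K)\in\End(Y)$ does not depend on the choice of that diagram.
\end{theorem}

As in~\cite{GK}, this result is used only for the last step, from $R$-matrices to knots.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{From Hopf f-objects to rigid $R$-matrices}
\label{sec.statements}

In this section we state the theorems of~\cite{GK}, in the terminology of that paper.

\subsection{Hopf and Yetter--Drinfel'd f-objects}

Fix a braided monoidal category $\calC$ with braiding $\tau$. An \emph{f-object} is an
object $X$ of $\calC$ with an automorphism $\phi_X$, or equivalently a functor
$\Z\to\calC$. Morphisms of f-objects are the morphisms of $\calC$ that commute with the
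automorphisms; $\phi_X$ is itself one of them. With $\phi_{X\ot Z}=\phi_X\ot\phi_Z$ and
$\phi_\I=\id_\I$, the f-objects form a monoidal category $\calC^\Z$ braided by $\tau$.
From now on all objects and morphisms belong to $\calC^\Z$.

The tensor product of two algebras $A,B$ is an algebra, and that of two coalgebras $C,D$
is a coalgebra, by the rules
\begin{equation}
\label{tensor}
\begin{aligned}
\nabla_{A\ot B}&=(\nabla_A\ot\nabla_B)(A\ot\tau_{B,A}\ot B), &
\eta_{A\ot B}&=\eta_A\ot\eta_B,\\
\Delta_{C\ot D}&=(C\ot\tau_{C,D}\ot D)(\Delta_C\ot\Delta_D), &
\epsilon_{C\ot D}&=\epsilon_C\ot\epsilon_D \,.
\end{aligned}
\end{equation}
These constructions are associative, and a tensor product of algebra (or coalgebra)
morphisms is again one; see~\cite{Majid:survey}.

A \emph{Hopf f-object} is a Hopf algebra $(H,\nabla,\eta,\Delta,\epsilon,S)$ in
$\calC^\Z$ whose antipode $S$ is an isomorphism. Thus $\Delta$ and $\epsilon$ are algebra
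morphisms, equivalently $\nabla$ and $\eta$ are coalgebra morphisms,\footnote{The
customary conditions $\Delta\eta=\eta\ot\eta$, $\epsilon\nabla=\epsilon\ot\epsilon$ and
$\epsilon\eta=\id_\I$ are not listed in~\cite[Def.~3.2]{GK}, but they cost no generality
here. Left multiplication by $\Delta\eta$ fixes $(H\ot\nabla)(\Delta\ot H)$, which is an
isomorphism by Lemma~\ref{lem.galois}. This gives the first condition, and the second is
dual. They imply $\eta\epsilon\eta=\eta$ and $\epsilon\eta\epsilon=\epsilon$, which is
all we need of the third.} and
$\nabla(S\ot H)\Delta=\eta\epsilon=\nabla(H\ot S)\Delta$. Since the structure morphisms
lie in $\calC^\Z$, the automorphism $\phi_H$ preserves all of them.

\begin{definition}
A \emph{left Yetter--Drinfel'd f-object} over $H$ is an f-object $Y$ with a left action
$\lambda\colon H\ot Y\to Y$ and a left coaction $\delta\colon Y\to H\ot Y$ such that
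\begin{multline}
\label{YDL}
(\nabla\ot Y)(H\ot\tau_{Y,H})(\delta\lambda\ot\phi_H)(H\ot\tau_{H,Y})(\Delta\ot Y)\\
=(\nabla\ot\lambda)(H\ot\tau_{H,H}\ot Y)(\Delta\ot\delta) \,.
\end{multline}
A \emph{right} one has a right action $\lambda\colon Y\ot H\to Y$ and a right coaction
$\delta\colon Y\to Y\ot H$ such that
\begin{multline}
\label{YDR}
(Y\ot\nabla)(\tau_{H,Y}\ot H)(\phi_H\ot\delta\lambda)(\tau_{Y,H}\ot H)(Y\ot\Delta)\\
=(\lambda\ot\nabla)(Y\ot\tau_{H,H}\ot H)(\delta\ot\Delta) \,.
\end{multline}
\end{definition}

\begin{theorem}[{\cite[Thm.~3.5]{GK}}]
\label{thm.1}
Let $H$ be a Hopf f-object, and put
\begin{align}
\label{deltaL}
\delta_L&=(\nabla\ot H)(H\ot\tau_{H,H})(\Delta\ot S\phi_H)\Delta,\\
\label{lambdaR}
\lambda_R&=\nabla(S\phi_H\ot\nabla)(\tau_{H,H}\ot H)(H\ot\Delta) \,.
\end{align}
Then $(H,\nabla,\delta_L)$ is a left, and $(H,\lambda_R,\Delta)$ is a right,
Yetter--Drinfel'd f-object over $H$.
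\end{theorem}

\subsection{The $R$-matrices and the knot invariants}

\begin{theorem}[{\cite[Thm.~3.6]{GK}}]
\label{thm.2}
Let $(Y,\lambda,\delta)$ be a Yetter--Drinfel'd f-object over a Hopf f-object $H$.
According as it is left or right, put
\begin{equation}
\label{rho}
\rho_L=(\lambda\ot Y)(H\ot\tau_{Y,Y})(\delta\ot\phi_Y),\qquad
\rho_R=(\phi_Y\ot\lambda)(\tau_{Y,Y}\ot H)(Y\ot\delta) \,.
\end{equation}
This morphism is an $R$-matrix over $Y$, and it is rigid whenever $Y$ is rigid.
\end{theorem}

Theorems~\ref{thm.RT} and~\ref{thm.2} together give the following.

\begin{theorem}[{\cite[Thm.~3.7]{GK}}]
\label{thm.3}
A rigid left or right Yetter--Drinfel'd f-object $Y$, with $R$-matrix $\rho$, defines an
invariant $K\mapsto J_\rho(K)\in\End(Y)$ of oriented knots in $S^3$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs}
\label{sec.proofs}

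As in~\cite{GK}, it is enough to treat left objects. Indeed, reverse both the composition
and the tensor product of $\calC$. The result is a monoidal category braided by the same
morphisms $\tau_{X,Z}$, whose formulas are those of $\calC$ read backwards. This
exchanges $\nabla$ with $\Delta$, $\eta$ with $\epsilon$, $\ev$ with $\coev$, left
actions with right coactions, and left coactions with right actions. It
turns~\eqref{YDL}, $\delta_L$ and $\rho_L$ into~\eqref{YDR}, $\lambda_R$ and $\rho_R$,
and it leaves~\eqref{tilde} unchanged.

Below, ``naturality'' refers to the naturality of $\tau$, combined with the identities
\[
\tau_{X\ot X',Z}=(\tau_{X,Z}\ot X')(X\ot\tau_{X',Z}),\qquad
\tau_{X,Z\ot Z'}=(Z\ot\tau_{X,Z'})(\tau_{X,Z}\ot Z') \,.
\]

\subsection{Convolution}
\label{sub.conv}

For a coalgebra $C$ and an algebra $A$, the set $\Hom(C,A)$ is a monoid with product
$f*g=\nabla_A(f\ot g)\Delta_C$ and unit $\eta_A\epsilon_C$. The antipode axiom says that
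$S$ is the inverse of $\id_H$ in $\Hom(H,H)$.

\begin{lemma}
\label{lem.conv}
Let $A,B,B'$ be algebras and $C,C'$ coalgebras.
\begin{itemize}
\item[(a)]
If $a\colon A\to B$ is an algebra morphism and $c\colon C'\to C$ is a coalgebra morphism,
then $f\mapsto afc$ is a homomorphism of monoids. In particular, an algebra morphism
$a\colon H\to B$ has the $*$-inverse $aS$.
\item[(b)]
For $f\colon C\to A$ and $g\colon C\to B$, we have
$(f\ot\eta_B)*(\eta_A\ot g)=(f\ot g)\Delta_C$.
\item[(c)]
For $f\colon C\to A\ot B$ and $g\colon C\to A$, we have
\[
f*(g\ot\eta_B)=(\nabla_A\ot B)(A\ot\tau_{B,A})(f\ot g)\Delta_C \,.
\]
Hence every morphism $k\colon B\to B'$, multiplicative or not, satisfies
\[
(A\ot k)\bigl(f*(g\ot\eta_B)\bigr)=(A\ot k)f*(g\ot\eta_{B'}) \,.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is immediate from the definition of $*$. For (b) and the first formula of~(c),
insert the units into $\nabla_{A\ot B}$. The second formula of (c) follows from the first
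by naturality of $\tau_{B,A}$ in $B$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.1}}
\label{sub.thm1}

Write $\phi=\phi_H$ and $\delta=\delta_L$, and consider the algebra morphism
$\alpha=\phi\ot\eta\colon H\to H\ot H$. By Lemma~\ref{lem.conv}(c), the
definition~\eqref{deltaL} reads $\delta=\Delta*\alpha S$. Since $\alpha S$ is the
$*$-inverse of $\alpha$, this means
\begin{equation}
\label{key}
\delta*\alpha=\Delta \,.
\end{equation}
The product $\nabla$ is a left action, so three axioms remain. We deduce each of them
from~\eqref{key}.

\smallskip
\noindent $\bullet$ {\bf Compatibility.}
We work in the monoid $\Hom(H\ot H,H\ot H)$. The projections $p_1=H\ot\epsilon$ and
$p_2=\epsilon\ot H$ are coalgebra morphisms, and~\eqref{tensor} gives
\[
(p_1\ot p_2)\Delta_{H\ot H}=\id_{H\ot H},\qquad
(H\ot H\ot p_1)\Delta_{H\ot H}=(H\ot\tau_{H,H})(\Delta\ot H) \,.
\]
By the first identity, $\nabla=p_1*p_2$, and the right side of~\eqref{YDL} for
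$\lambda=\nabla$ is $\Delta p_1*\delta p_2$. By the second identity and
Lemma~\ref{lem.conv}(c), the left side is $\delta\nabla*\alpha p_1$. Now
Lemma~\ref{lem.conv}(a), applied alternately to $\nabla=p_1*p_2$ and to~\eqref{key}, gives
\[
(\delta\nabla*\alpha p_1)*\alpha p_2
=\delta\nabla*\alpha\nabla
=\Delta\nabla
=\Delta p_1*\Delta p_2
=(\Delta p_1*\delta p_2)*\alpha p_2 \,.
\]
Cancelling the $*$-invertible factor $\alpha p_2$ proves~\eqref{YDL}.

\smallskip
\noindent $\bullet$ {\bf Coassociativity.}
We work in the monoid $\Hom(H,H\ot H\ot H)$. The algebra morphism
$\beta=(\Delta\ot H)\alpha$ is $*$-invertible. Applying the algebra morphism
$\Delta\ot H$ to~\eqref{key} gives
\[
(\Delta\ot H)\delta*\beta=(\Delta\ot H)\Delta \,.
\]
On the other hand, $\beta=(\phi\ot\alpha)\Delta=(\phi\ot\eta\ot\eta)*(\eta\ot\alpha)$ by
Lemma~\ref{lem.conv}(b). Therefore
\begin{align*}
(H\ot\delta)\delta*\beta
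&=(H\ot\delta)\Delta*(\eta\ot\alpha)
&&\text{by Lemma~\ref{lem.conv}(c) and~\eqref{key}}\\
&=(H\ot\eta\ot\eta)*(\eta\ot\delta)*(\eta\ot\alpha)
&&\text{by Lemma~\ref{lem.conv}(b)}\\
&=(H\ot\eta\ot\eta)*(\eta\ot\Delta)
&&\text{by Lemma~\ref{lem.conv}(a) and~\eqref{key}}\\
&=(H\ot\Delta)\Delta
&&\text{by Lemma~\ref{lem.conv}(b).}
\end{align*}
The two results agree because $\Delta$ is coassociative. Cancelling $\beta$ gives
$(\Delta\ot H)\delta=(H\ot\delta)\delta$.

\smallskip
\noindent $\bullet$ {\bf Counit.}
The algebra morphism $\epsilon\ot H$ sends $\alpha$ to the unit $\eta\epsilon$ and
$\Delta$ to $\id_H$. So it turns~\eqref{key} into $(\epsilon\ot H)\delta=\id_H$.
\qed

\subsection{Proof of Theorem~\ref{thm.2}: the Yang--Baxter equation}
\label{sub.YB}

For a left comodule $(V,\delta)$ and a left module $(X,\lambda)$, define
\[
r_{V,X}=(\lambda\ot V)(H\ot\tau_{V,X})(\delta\ot X)\colon V\ot X\to X\ot V \,.
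\]
As a first index $H$ carries the coaction $\Delta$, and as a second index it carries the
action $\nabla$.

\begin{lemma}
\label{lem.slide}
We have
\begin{align}
\label{P1}
(X\ot\delta)\,r_{V,X}&=(r_{H,X}\ot V)(H\ot\tau_{V,X})(\delta\ot X),\\
\label{P2}
r_{V,X}\,(V\ot\lambda)&=(\lambda\ot V)(H\ot\tau_{V,X})(r_{V,H}\ot X) \,.
\end{align}
\end{lemma}

\begin{proof}
By naturality, the left sides are respectively
\begin{gather*}
(\lambda\ot H\ot V)(H\ot\tau_{H,X}\ot V)(H\ot H\ot\tau_{V,X})
\bigl((H\ot\delta)\delta\ot X\bigr),\\
\bigl(\lambda(H\ot\lambda)\ot V\bigr)(H\ot H\ot\tau_{V,X})(H\ot\tau_{V,H}\ot X)
(\delta\ot H\ot X) \,.
\end{gather*}
Substitute $(H\ot\delta)\delta=(\Delta\ot V)\delta$ and
$\lambda(H\ot\lambda)=\lambda(\nabla\ot X)$.
\end{proof}

Now let $(Y,\lambda,\delta)$ be a left Yetter--Drinfel'd f-object, and abbreviate
$\phi=\phi_Y$, $\tau=\tau_{Y,Y}$ and $\rho=\rho_L$. Then $\rho=r_{Y,Y}(Y\ot\phi)$, and
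the condition~\eqref{YDL} reads
\begin{equation}
\label{YDr}
r_{Y,H}(Y\ot\phi_H)\,r_{H,Y}=(H\ot\lambda)(r_{H,H}\ot Y)(H\ot\delta) \,.
\end{equation}
Let $\Lambda=(Y\ot\lambda)(r_{H,Y}\ot Y)$ be the diagonal action of $H$ on $Y\ot Y$. We
first show that $\rho$ commutes with it. Since $\phi\lambda=\lambda(\phi_H\ot\phi)$, we
have
\begin{align*}
\rho\Lambda
&=(\lambda\ot Y)(H\ot\tau)\bigl(r_{Y,H}(Y\ot\phi_H)\,r_{H,Y}\ot\phi\bigr)
&&\text{by~\eqref{P2}}\\
&=(\lambda\ot Y)\bigl(H\ot\tau(\lambda\ot Y)\bigr)(r_{H,H}\ot Y\ot Y)(H\ot\delta\ot\phi)
&&\text{by~\eqref{YDr}}\\
&=(\lambda\ot\lambda)(H\ot\tau_{H,Y}\ot Y)(r_{H,H}\ot\tau)(H\ot\delta\ot\phi)
&&\text{by naturality}\\
&=(Y\ot\lambda)\bigl(r_{H,Y}(H\ot\lambda)\ot Y\bigr)(H\ot H\ot\tau)(H\ot\delta\ot\phi)
&&\text{by~\eqref{P2}}\\
&=\Lambda(H\ot\rho) \,.
\end{align*}
Next, put $\kappa=(H\ot\tau_{Y,Y\ot Y})(\delta\ot\phi\ot\phi)$. Equation~\eqref{P1} gives
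\[
\rho_2\rho_1
=(Y\ot\lambda\ot Y)(r_{H,Y}\ot\tau)(H\ot\tau\ot Y)(\delta\ot\phi\ot\phi)
=(\Lambda\ot Y)\kappa \,.
\]
As $\rho$ commutes with $\phi\ot\phi$, naturality gives
$(H\ot\rho\ot Y)\kappa=\kappa\rho_2$. Hence
\[
\rho_1\rho_2\rho_1
=(\rho\Lambda\ot Y)\kappa
=(\Lambda\ot Y)(H\ot\rho\ot Y)\kappa
=(\Lambda\ot Y)\kappa\rho_2
=\rho_2\rho_1\rho_2 \,.
\]

\subsection{Proof of Theorem~\ref{thm.2}: invertibility and rigidity}
\label{sub.rigid}

The condition~\eqref{YDL} plays no role in this section. All three inverses come from the
following standard lemma.

\begin{lemma}
\label{lem.galois}
(a) Let $(P,\delta)$ be a right comodule and $(Q,\lambda)$ a left module. For
$f\colon H\to H$, put $G(f)=(P\ot\lambda)(P\ot f\ot Q)(\delta\ot Q)$. Then $G(\id_H)$ and
$G(S)$ are mutually inverse automorphisms of $P\ot Q$.

\noindent
(b) If $(P,\lambda)$ is a right module and $(Q,\delta)$ is a left comodule, then
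$(\lambda\ot Q)(P\ot\delta)$ is an automorphism of $P\ot Q$.
\end{lemma}

\begin{proof}
The module and comodule axioms give $G(f)G(g)=G(f*g)$ and $G(\eta\epsilon)=\id$, which
proves (a). Part (b) is the same argument with the tensor factors in reverse order.
\end{proof}

\begin{lemma}
\label{lem.inv}
Let $(V,\delta)$ be a left comodule and $(X,\lambda)$ a left module. Then
$\delta'=\tau_{V,H}^{-1}(S^{-1}\ot V)\delta$ is a right coaction on $V$, and $r_{V,X}$ is
invertible with
\begin{equation}
\label{rinv}
r_{V,X}^{-1}=(V\ot\lambda)(\delta'\ot X)\,\tau_{V,X}^{-1} \,.
\end{equation}
\end{lemma}

\begin{proof}
Take $*$-inverses in $\Delta=(H\ot\eta)*(\eta\ot H)$. By Lemma~\ref{lem.conv}, this gives
the familiar rule
\[
\Delta S=(\eta\ot S)*(S\ot\eta)=\tau_{H,H}(S\ot S)\Delta \,.
\]
Likewise $\epsilon S=\epsilon$, because $\epsilon$ is the unit of $\Hom(H,\I)$. Hence
$(V\ot\epsilon)\delta'=\id_V$. Naturality and the coassociativity of $\delta$ give
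\begin{align*}
(\delta'\ot H)\delta'
&=\tau_{V\ot H,H}^{-1}(H\ot\tau_{V,H}^{-1})
\bigl((S^{-1}\ot S^{-1})\Delta\ot V\bigr)\delta\\
&=\bigl(V\ot\tau_{H,H}^{-1}(S^{-1}\ot S^{-1})\Delta\bigr)\tau_{V,H}^{-1}\delta
=(V\ot\Delta S^{-1})\tau_{V,H}^{-1}\delta
=(V\ot\Delta)\delta' \,.
\end{align*}
So Lemma~\ref{lem.galois}(a) applies to $(V,\delta')$ and $(X,\lambda)$. By naturality,
\[
r_{V,X}=\tau_{V,X}(V\ot\lambda)(\tau_{V,H}^{-1}\delta\ot X)=\tau_{V,X}\,G(S),
\]
and the inverse of this is $G(\id_H)\,\tau_{V,X}^{-1}$.
\end{proof}

Write $r=r_{Y,Y}$. By Lemma~\ref{lem.inv}, $\rho=r(Y\ot\phi)$ is invertible, and so it is
an $R$-matrix.

Assume now that $Y$ is rigid. Using~\eqref{adj}, transpose $\phi$, $\lambda$ and
$\delta'$ to morphisms $\phi^*\colon Y^*\to Y^*$, $\mu\colon Y^*\ot H\to Y^*$ and
$\nu\colon Y^*\to H\ot Y^*$:
\begin{gather*}
\ev(\phi^*\ot Y)=\ev(Y^*\ot\phi),\qquad
\ev(\mu\ot Y)=\ev(Y^*\ot\lambda),\\
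(H\ot\ev)(\nu\ot Y)=(\ev\ot H)(Y^*\ot\delta') \,.
\end{gather*}
Then $\phi^*$ is an automorphism, $\mu$ is a right action and $\nu$ is a left coaction.
Indeed, \eqref{adj} sends $\mu(\mu\ot H)$ to $\ev(Y^*\ot\lambda(H\ot\lambda))$ and
$(H\ot\nu)\nu$ to $(\ev\ot H\ot H)(Y^*\ot(\delta'\ot H)\delta')$, so the axioms for $\mu$
and $\nu$ are the transposes of those for $\lambda$ and $\delta'$.

By~\eqref{tilde2}, we have $\tilde\rho=(Y\ot\phi^*)\,\tilde r$ and
$\widetilde{\rho^{-1}}=(\phi^{-1}\ot Y^*)\,\widetilde{r^{-1}}$, so it suffices to treat
$r$. Naturality with respect to $\ev$ gives
\begin{align*}
(\ev\ot Y)(Y^*\ot\tau)&=(Y\ot\ev)(\tau_{Y,Y^*}^{-1}\ot Y),\\
(\ev\ot Y)(Y^*\ot\tau^{-1})&=(Y\ot\ev)(\tau_{Y^*,Y}\ot Y) \,.
\end{align*}
Combining these with the definitions of $\mu$ and $\nu$ and with~\eqref{rinv}, we get
\begin{align*}
(\ev\ot Y)(Y^*\ot r)
&=(\ev\ot Y)(\mu\ot\tau)(Y^*\ot\delta\ot Y)\\
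&=(Y\ot\ev)\bigl(\tau_{Y,Y^*}^{-1}(\mu\ot Y)(Y^*\ot\delta)\ot Y\bigr),\\
(\ev\ot Y)(Y^*\ot r^{-1})
&=\lambda(H\ot\ev\ot Y)(\nu\ot\tau^{-1})\\
&=(Y\ot\ev)\bigl((\lambda\ot Y^*)(H\ot\tau_{Y^*,Y})(\nu\ot Y)\ot Y\bigr) \,.
\end{align*}
In view of~\eqref{tilde2}, this says that
\[
\tilde r=\tau_{Y,Y^*}^{-1}(\mu\ot Y)(Y^*\ot\delta),\qquad
\widetilde{r^{-1}}=r_{Y^*,Y},
\]
where $Y^*$ carries the coaction $\nu$. The first morphism is invertible by
Lemma~\ref{lem.galois}(b), and the second by Lemma~\ref{lem.inv}. Thus $\rho$ is rigid,
and Theorems~\ref{thm.2} and~\ref{thm.3} are proved.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The $R$-matrix of a Nichols algebra}
\label{sec.nichols}

In this section, which is not needed for the proofs, we draw one more consequence
of~\eqref{key} and compare it with explicit computations. For $\phi_H=\id$, the
factorization below is an instance of~\cite[Cor.~6.7]{BLV}.

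\begin{proposition}
\label{prop.det}
The $R$-matrix of $Y=(H,\nabla,\delta_L)$ factors as
\[
\rho_L=r_{H,H}\,(H\ot\phi_H)\,\gamma^{-1},\qquad \gamma=(H\ot\nabla)(\Delta\ot H),
\]
where the outer factors do not depend on $\phi_H$. If $H$ is a Nichols algebra of finite
dimension $n$, then $\det\rho_L=\det(\tau_{H,H})\det(\phi_H)^n$.
\end{proposition}

\begin{proof}
The morphism $\gamma$ is invertible by Lemma~\ref{lem.galois}(a). Using~\eqref{P2},
Lemma~\ref{lem.conv}(c) and~\eqref{key}, we find
\[
\rho_L\gamma=(\nabla\ot H)(H\ot\tau_{H,H})\bigl((\delta_L*\alpha)\ot\phi_H\bigr)
=r_{H,H}(H\ot\phi_H) \,.
\]
A Nichols algebra is graded, with the ground field in degree zero. So, for homogeneous
$h$, both $\gamma$ and $\tau_{H,H}^{-1}r_{H,H}$ send $h\ot x$ to $h\ot x$ plus terms
whose first factor has lower degree. Both therefore have determinant $1$.
\end{proof}

Consider the rank $2$ Nichols algebra of~\cite[Sec.~7.1]{GK}. Its braiding is
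$\tau(x_i\ot x_j)=q_{ij}\,x_j\ot x_i$, where $q_{11}=q_{22}=-1$ and $q_{12}q_{21}$ has
order $N$, and its automorphism is $\phi_Hx_i=t_ix_i$. It has a basis of $n=4N$
alternating words, in which each letter occurs $2N^2$ times in total. Hence
$\det\phi_H=(t_1t_2)^{2N^2}$ and
$\det\tau_{H,H}=(-1)^{n(n-1)/2}\prod_{i,j}q_{ij}^{4N^4}=1$, so that
\[
\det\rho_L=(t_1t_2)^{8N^3} \,.
\]
For $N=2$ this is the value $(t_1t_2)^{64}$ found for the $64\times64$ matrix
in~\cite[Sec.~7.2]{GK}. (The general exponent, printed as $N^2$ in Section~7.1 there,
should read $8N^3$.)

For the Fomin--Kirillov algebra $\mathrm{FK}_3$, the graded pieces have dimensions
$1,3,4,3,1$, and scaling the generators by $t$ gives $\det(\phi_H)^{12}=t^{288}$. This is
the power of $t$ found by computer in~\cite[Sec.~4.1]{GL}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
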